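\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\title[Generalized Euler identities by residues]{A residue proof of the polar-finite forms of\\ generalized Euler identities for $A_1^{(1)}$-string functions\\ and of their mock theta conjecture-like identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\theta{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Jb}{\overline{J}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{abstract}
The string functions of the affine Kac--Moody algebra $A_1^{(1)}$ satisfy a generalized Euler identity of Schilling and Warnaar. At positive admissible level, Konenkov and Mortenson reduced this identity to a finite sum of string functions plus a finite sum $\sum_i\Phi_i(q)\Psi_i(q)$, where the $\Phi_i$ are theta functions and the $\Psi_i$ are Hecke-type double-sums. We prove their theorem for both parities of the spin with one application of the residue theorem: we integrate the character against a double-sum around an annulus. With a quotient of theta functions in place of the character, the same integral gives all of their evaluations of the $\Psi_i$ at levels $1/2$, $1/3$, and $2/3$ in terms of Ramanujan's mock theta functions. No computer algebra is needed, and the odd-spin evaluations extend to every quantum number.
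\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

String functions record the weight multiplicities of highest weight modules over an affine Kac--Moody algebra. Kac and Peterson \cite{KP84} showed that at integral level they are modular. For the admissible modules of Kac and Wakimoto \cite{KW88} the level may be a fraction, and already for $A_1^{(1)}$ one meets Ramanujan's mock theta functions, as Borozenets and Mortenson discovered \cite{BoMo2026,BoMo2025}.

\smallskip
Konenkov and Mortenson \cite{KM26} carried this work over to a generalized Euler identity of Schilling and Warnaar \cite{SW}. They found a polar-finite form of the identity at every positive admissible level, and at three levels they evaluated the double-sums that appear in it. In this paper we give short proofs of both results.

\subsection{On the string functions}

Let $0<|q|<1$. We write $(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix)$ and
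\begin{equation*}
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,
\end{equation*}
and we abbreviate $J_{a,b}:=j(q^a;q^b)$, $\Jb_{a,b}:=j(-q^a;q^b)$, $J_a:=(q^a;q^a)_\infty$. The Hecke-type double-sums of \cite{HM} are
\begin{equation}\label{eq:fdef}
f_{a,b,c}(x,y;q):=\Big(\sum_{u,v\ge0}-\sum_{u,v<0}\Big)(-1)^{u+v}x^uy^vq^{a\binom u2+buv+c\binom v2}.
\end{equation}

Fix positive integers $p$ and $j$ and put $p':=2p+j$, so that the level is $p'/p-2=j/p$. As in \cite{KM26}, the letter $j$ means the theta function only when it carries arguments $(x;q)$. Write the spin as $\ell=2r+\ep$ with $\ep\in\{0,1\}$ and $0\le\ell\le p'-2$, and set
\begin{equation}\label{eq:Wdef}
W_\ell(z):=\sum_{n\in\Z}q^{pn(p'n+\ell+1)}\big(z^{-p'n-r}-z^{p'n+r+1+\ep}\big).
\end{equation}
By the Weyl--Kac formula, the admissible character is $q^{-\frac18+\frac{p(\ell+1)^2}{4p'}}z^{-\ep/2}W_\ell(z)/j(z;q)$. The normalized string functions of \cite{SW,KM26} are the Laurent coefficients in
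\begin{equation}\label{eq:Cdef}
\frac{W_\ell(z)}{j(z;q)}=\sum_{k\in\Z}\mathcal C^{(p,p')}_{2k+\ep,\ell}(q)\,z^{-k},\qquad |q|<|z|<1.
\end{equation}
This definition is all that we use about them. In particular, $p$ and $p'$ need not be coprime.

\subsection{On the mock theta functions}

We will meet one second-order and five third-order mock theta functions:
\begin{gather*}
\mu_2(q):=\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q^2;q^2)_n^2},\quad
f_3(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q)_n^2},\quad
\omega_3(q):=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2},\\
\phi_3(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\quad
\psi_3(q):=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n},\quad
\chi_3(q):=\sum_{n\ge0}\frac{q^{n^2}(-q)_n}{(-q^3;q^3)_n}.
\end{gather*}
An identity is called mock theta conjecture-like if, like the identities proved by Hickerson \cite{H1}, it relates mock objects up to a single quotient of theta functions.

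\subsection{On the generalized Euler identity and earlier proofs}

Extending a result of Kac and Wakimoto \cite{KW90} for $p=1$, Schilling and Warnaar \cite[Proposition 8.2]{SW} proved that
\begin{equation}\label{eq:SW}
\sum_{L\in\Z}(-1)^Lq^{\binom L2}\mathcal C^{(p,p')}_{2L+\eta,\ell}(q)=\delta_{\ell,\eta}
\end{equation}
for $0\le\eta\le p'-1$ and $\eta\equiv\ell\pmod 2$. At integral level, periodicity collapses the sum to finitely many string functions. At fractional level there are correction terms, and the polar-finite form says what they are.

\smallskip
The proof in \cite{KM26} starts from a double-sum formula for the string functions. From it one derives a quasi-periodicity relation, in \cite[Theorem 2.1]{BoMo2025} for even spin and in \cite[Theorem 3.1]{KM26} for odd spin. The relation is inserted into \eqref{eq:SW}, and the resulting nested sums are rearranged into the shape \eqref{eq:fdef}, once for each parity. The double-sums are then evaluated using the expansion \cite[Theorem 1.4]{HM}, identities for Appell functions, functional equations in the quantum number, and twelve propositions on theta functions verified with the Maple packages of Frye and Garvan \cite{FG}. The sequel \cite{KM26b} also builds on quasi-periodicity, and we know of no other proof of these results.

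\section{Results: On the generalized Euler identity for both spins}\label{sec:res1}

For $s\in\Z$ and $0\le a\le j-1$, put
\begin{gather*}
y_a:=-(-1)^jq^{\binom j2+ja},\qquad x_a:=q^{p(2a+2s+\ep+j)}y_a,\\
\theta_a^s:=(-1)^aq^{\binom a2}j(x_a;q^{jp'}),\qquad
F_a(z):=f_{p',p',j}(q^{jp'}x_a,\,q^{j^2}y_az^j;\,q^j).
\end{gather*}
The main theorem of Konenkov and Mortenson reads as follows.

\begin{theorem}[{\cite[Theorems 2.1 and 3.2]{KM26}}]\label{thm:main}
For $0\le \ell=2r+\ep\le p'-2$ and $0\le 2s+\ep\le p'-1$, we have
\begin{align*}
(q)_\infty^3\delta_{r,s}
&=(q)_\infty^3\sum_{a=0}^{j-1}\theta_a^s\,\mathcal C^{(p,p')}_{2(a+s)+\ep,\ell}(q)\\
&\qquad+(-1)^pq^{\binom p2-p(r-s)}\sum_{a=0}^{j-1}(-1)^aq^{pa}\sum_{m=1}^{p-1}(-1)^mq^{\binom{m+1}2+m(r-p)}\Phi_m^r(q)\Psi^s_{a,m}(q),
\end{align*}
where
\begin{align*}
\Phi_m^r(q)&:=j(-q^{mp'+p(\ell+1)};q^{2pp'})-q^{m(p'-\ell-1)}j(-q^{-mp'+p(\ell+1)};q^{2pp'}),\\
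\Psi^s_{a,m}(q)&:=(-1)^jq^{\binom a2+\binom j2+j(a+p)}\Big(q^{m(a+s+\ep)}F_a(q^{p+m})-q^{-m(a+s+j)}F_a(q^{p-m})\Big).
\end{align*}
\end{theorem}

Since $j^2=j+2\binom j2$, the two double-sums $F_a(q^{p\pm m})$ are
\begin{equation*}
f_{p',p',j}\Big({-}(-1)^jq^{ap'+p(2s+\ep)+3pj+j+3\binom j2},\ {-}(-1)^jq^{3\binom j2+j(a\pm m+p+1)};\ q^j\Big).
\end{equation*}
Thus $\ep=0$ is exactly \cite[Theorem 2.1]{KM26}, and $\ep=1$ is exactly \cite[Theorem 3.2]{KM26}.

\section{Results: On the double-sum coefficients at levels $1/2$, $1/3$, and $2/3$}\label{sec:res2}

The combinations of double-sums evaluated in \cite{KM26} are
\begin{equation}\label{eq:Sdef}
S_m(s):=\sum_{a=0}^{j-1}(-1)^aq^{p(a+s)}\Psi_{a,m}^s(q).
\end{equation}
For example, $(p,j,\ep)=(2,1,0)$ gives
\begin{equation*}
S_1(s)=-q^{2+3s}f_{5,5,1}(q^{4s+7},q^4;q)+q^{1+s}f_{5,5,1}(q^{4s+7},q^2;q).
\end{equation*}
All the evaluations have one shape.

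\begin{theorem}\label{thm:mock}
For each row of Table \ref{tab:results} and every $s\in\Z$, we have
\begin{equation}\label{eq:mock}
S_m(s)=\sum_{a=0}^{j-1}\theta_a^sM_{a+s}-T(s),
\end{equation}
where the sequence $(M_n)_{n\in\Z}$ is determined by the listed initial values and
\begin{equation}\label{eq:rec}
M_{n+j}=q^{p(2n+j+\ep)}M_n+q^{(p-m)(n+j)}-q^{p(n+j)+m(n+\ep)}.
\end{equation}
\end{theorem}

\begin{table}[ht]
\caption{The data of Theorem \ref{thm:mock}.}\label{tab:results}
\renewcommand{\arraystretch}{1.7}
$\begin{array}{r|c|l|l}
&(p,j,\ep,m)&\text{initial values}&T(s)\\ \hline
1&(2,1,0,1)&M_0=\frac12\mu_2(q)&(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^3}{2J_2J_4}\,j((-q)^{s+3};-q^5)\\
2&(3,1,0,1)&M_0=q\omega_3(-q)&(-1)^sq^{3s^2+3s+1}\frac{J_1^3J_4}{J_2^3}\,j(q^{12s+20};q^{28})\\
3&(3,1,0,2)&M_0=\frac12f_3(q^2)&(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^2}{2J_4}\,j((-q)^{s+4};-q^7)\\
4&(3,2,0,1)&M_0=q^2\omega_3(-q^2),&q^2(-q)^{\binom s2}\frac{J_1^2J_2}{2J_4^2}\,j(-q^{2s+1};q^{16})\\[-1ex]
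&&M_1=q^2-\frac12q^2f_3(q^4)&\\
5&(3,2,0,2)&M_0=\frac12f_3(q^4),&(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^2J_2}{2J_4^2}\,j(-q^{2s+9};q^{16})\\[-1ex]
&&M_1=q-q^3\omega_3(-q^2)&\\ \hline
6&(2,1,1,1)&M_0=1-\frac12\mu_2(q)&(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^3}{2J_2J_4}\,j((-q)^{s+1};-q^5)\\
7&(3,1,1,1)&M_0=1-\frac12f_3(q^2)&(-q)^{\binom{s+1}2}\frac{J_1^2}{2J_4}\,j((-q)^{s+1};-q^7)\\
8&(3,1,1,2)&M_0=1-q\omega_3(-q)&(-1)^sq^{3s^2}\frac{J_1^3J_4}{J_2^3}\,j(q^{12s+12};q^{28})\\
9&(3,2,1,1)&M_{-1}=M_0=\frac12\phi_3(-q)&(-q)^{\binom{s+1}2}\frac{J_1^3}{2J_2^2}\,j((-q)^{s+1};q^4)\\
10&(3,2,1,2)&M_{-1}=M_0=1-\frac12\phi_3(-q)&(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^3}{2J_2^2}\,j((-q)^{s+1};q^4)
\end{array}$
\end{table}

Rows 1--5 are \cite[Theorems 2.4, 2.7, 2.8, 2.11--2.14]{KM26}, where the solution of \eqref{eq:rec} is written out; see Section \ref{sec:dictionary}. The case $s=0$ of rows 6--8 is \cite[Theorems 3.5 and 3.7]{KM26}. The case $s=0$ of rows 9 and 10 gives the one remaining evaluation.

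\begin{corollary}[{\cite[Theorem 3.10]{KM26}}]\label{cor:psichi}
Let $(p,j,\ep)=(3,2,1)$ and $P:=J_3J_{12}^3/(J_4J_6^2)$. Then
\begin{align*}
S_1(0)&=-\Jb_{10,16}\,\psi_3(-q)-\Jb_{2,16}\big(1-q+q\chi_3(q)\big)+3q^2P\,\Jb_{2,16},\\
S_2(0)&=\Jb_{10,16}\big(1-\chi_3(q)\big)-q\Jb_{2,16}\big(q^{-2}+\psi_3(-q)\big)+3qP\,\Jb_{10,16}.
\end{align*}
\end{corollary}

\section{Remarks on the method and an overview of the paper}

The character has at most simple poles at the points $q^{p\pm m}$, $1\le m\le p-1$, and no other poles in the annulus $|q|^{2p}\le|z|\le1$. We multiply it by a combination of the functions $F_a(z)$ and integrate over the boundary. The boundary integral gives the Kronecker delta and the finite sum of string functions. The residues of the character give the $\Phi$'s, and the values of the $F_a$ at the poles give the $\Psi$'s. We use neither \eqref{eq:SW}, nor quasi-periodicity, nor a double-sum formula for the string functions.

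\smallskip
Several ingredients are not ours. Moving a contour across the poles of a meromorphic Jacobi form is the method of Zwegers \cite[Chapter 3]{Zw} and of Dabholkar, Murthy, and Zagier \cite[Section 8]{DMZ}. Borozenets and Mortenson \cite{BoMo2025} mention it and use quasi-periodicity instead. Lemma \ref{lem:f} is the difference of the two equations in \cite[Corollary 6.4]{HM}. Reading mock theta functions as constant terms of theta quotients goes back to Andrews \cite{And88} and Hickerson \cite{H1}. That several choices of third-order function can serve for odd spin at level $2/3$ was seen for the string functions in \cite{KM26b}. What we add is the use of the double-sum as an integration kernel, and the test functions of Table \ref{tab:tests}, which were chosen with the formulas of \cite{KM26} in hand.

\smallskip
Section \ref{sec:prelim} collects classical facts. Section \ref{sec:main} proves Theorem \ref{thm:main} and depends only on Section \ref{sec:prelim1}. Section \ref{sec:mock} proves Theorem \ref{thm:mock} and Corollary \ref{cor:psichi}.

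\section{Technical preliminaries}\label{sec:prelim}

\subsection{Theta functions and double-sums}\label{sec:prelim1}

Shifting, reversing, and splitting modulo $j$ the index in the series for $j(z;q)$ gives
\begin{gather}
j(q^nz;q)=(-1)^nq^{-\binom n2}z^{-n}j(z;q),\qquad j(1/z;q)=-z^{-1}j(z;q),\label{eq:ell}\\
j(z;q)=\sum_{a=0}^{j-1}(-1)^aq^{\binom a2}z^aj(y_az^j;q^{j^2}).\label{eq:split}
\end{gather}
The zeros of $j(z;q)$ are the points $q^n$, $n\in\Z$, and they are simple. Since $j(z;q)\sim(1-z)J_1^3$ as $z\to1$, equation \eqref{eq:ell} yields
\begin{equation}\label{eq:resj}
\Res_{z=q^n}\frac{dz}{z\,j(z;q)}=-\frac{(-1)^nq^{\binom n2}}{J_1^3}.
\end{equation}

\begin{lemma}\label{lem:f}
For positive integers $b,c$, the function $f_{b,b,c}(x,y;q)$ is holomorphic in $x,y\in\C^*$, and
\begin{equation*}
xf_{b,b,c}(q^bx,q^by;q)-yf_{b,b,c}(q^bx,q^cy;q)=j(y;q^c)-j(x;q^b).
\end{equation*}
\end{lemma}

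\begin{proof}[Proof of Lemma \ref{lem:f}]
In \eqref{eq:fdef} we have $uv\ge0$, so the series is dominated by a product of two theta series. Multiplying by $-x$ and evaluating at $(q^bx,q^by)$ shifts $u$ by one. Hence $-xf_{b,b,c}(q^bx,q^by;q)$ is the series for $f_{b,b,c}(x,y;q)$ with $u\ge0$ and $u<0$ replaced by $u\ge1$ and $u<1$. The change subtracts the whole line $u=0$, so the result is $f_{b,b,c}(x,y;q)-j(y;q^c)$. Shifting $v$ instead gives $-yf_{b,b,c}(q^bx,q^cy;q)=f_{b,b,c}(x,y;q)-j(x;q^b)$. Now subtract.
\end{proof}

\subsection{Lambert series and mock theta functions}\label{sec:prelim2}

The following rearrangements of the product for $j(x;q)$ are used freely:
\begin{gather}
\Jb_{0,1}=2\Jb_{1,4}=\frac{2J_2^2}{J_1},\quad \Jb_{1,2}=\frac{J_2^5}{J_1^2J_4^2},\quad J_{1,2}=\frac{J_1^2}{J_2},\quad \Jb_{1,3}=\frac{J_2J_3^2}{J_1J_6},\quad J_{1,6}=\frac{J_1J_6^2}{J_2J_3},\notag\\
(-q;-q)_\infty=\frac{J_2^3}{J_1J_4},\qquad j(x;q^2)j(qx;q^2)=\frac{J_2^2}{J_1}j(x;q),\label{eq:prod1}\\
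j(x;q^2)j(-qx;q^2)=\frac{J_1J_4}{J_2}j(x;-q),\qquad j(x;q^2)j(-x;q^2)=\frac{J_2^2}{J_4}j(x^2;q^4).\label{eq:prod2}
\end{gather}
Write $[z^k]$ for the coefficient of $z^k$ in a Laurent expansion on $|q|<|z|<1$. For a positive integer $d$, pairing the term of index $-s-dn$ in the first series below with the term of index $n$ in the second gives
\begin{equation}\label{eq:coef}
[z^{-s}]\,j(xz;q_1)j(yz^d;q_2)=(-x)^{-s}q_1^{\binom{s+1}2}\,j\Big((-x)^{-d}y\,q_1^{ds+\binom{d+1}2};\,q_1^{d^2}q_2\Big).
\end{equation}

We quote three classical results. The first is Kronecker's formula, a special case of Ramanujan's ${}_1\psi_1$ summation \cite[(5.2.1)]{GR}: for $|q|<|x|<1$ and $y\notin q^{\Z}$,
\begin{equation}\label{eq:kron}
\sum_{n\in\Z}\frac{x^n}{1-yq^n}=\frac{J_1^3\,j(xy;q)}{j(x;q)j(y;q)}.
\end{equation}
The second is the list of Lambert series for $\mu_2$, see \cite{Mc} or \cite[Section 4]{CW}, and for $f_3$, $\omega_3$, $\phi_3$, see Watson \cite{W}. In bilateral form they read
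\begin{equation}\label{eq:lambert}
\begin{aligned}
\sum_{n\in\Z}\frac{q^{2n^2+n}}{1+q^{2n}}&=\tfrac12\Jb_{1,4}\,\mu_2(q),&
\sum_{n\in\Z}\frac{(-1)^nq^{3n^2+3n}}{1+q^{2n+1}}&=J_2\,\omega_3(-q),\\
\sum_{n\in\Z}\frac{(-1)^nq^{3n^2+n}}{1+q^{2n}}&=\tfrac12J_2\,f_3(q^2),\qquad&
\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1+q^{2n}}&=\tfrac12J_1\,\phi_3(q).
\end{aligned}
\end{equation}
The third, needed only for Corollary \ref{cor:psichi}, is the set of relations from Ramanujan's last letter, also proved in \cite{W}:
\begin{equation}\label{eq:letter}
2\phi_3(-q)-f_3(q)=f_3(q)+4\psi_3(-q)=\frac{J_{1,2}^2}{J_1},\qquad 4\chi_3(q)-f_3(q)=\frac{3J_{3,6}^2}{J_1}.
\end{equation}

\section{On the generalized Euler identity: Theorem \ref{thm:main}}\label{sec:main}

Let $V$ be the space of functions $X(z)=W(z)/j(z;q)$, with $W$ holomorphic on $\C^*$, such that
\begin{equation}\label{eq:V}
X(1/z)=z^{-\ep}X(z),\qquad X(q^{2p}z)=q^{p(\ep-j)}z^{-j}X(z).
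\end{equation}
For $X\in V$ and $k,m\in\Z$, put
\begin{equation*}
w_k:=[z^{-k}]W(z),\qquad c_k:=[z^{-k}]X(z),\qquad \rho_m:=\Res_{z=q^{p-m}}X(z)\frac{dz}z.
\end{equation*}
The first proposition is the residue theorem for $X$, and the second is its value on one kernel. We deduce the theorem before proving them.

\begin{proposition}\label{prop:res}
If $X\in V$ and $K$ is holomorphic on $\C^*$, then
\begin{equation*}
[z^0]\Big(z^jK(z)-q^{p(j+\ep)}K(q^{2p}z)\Big)X(z)=\sum_{m=1}^{p-1}\rho_m\,q^{pj}\Big(q^{-mj}K(q^{p-m})-q^{m\ep}K(q^{p+m})\Big).
\end{equation*}
\end{proposition}

\begin{proposition}\label{prop:master}
If $X\in V$ and $s\in\Z$, then, with $S_m(s)$ as in \eqref{eq:Sdef},
\begin{equation*}
w_s=\sum_{a=0}^{j-1}\theta_a^s\,c_{a+s}-\sum_{m=1}^{p-1}\rho_mS_m(s).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $W=W_\ell$. From \eqref{eq:Wdef} we have
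\begin{equation*}
W_\ell(1/z)=-z^{-1-\ep}W_\ell(z),\qquad W_\ell(q^{2p}z)=q^{p(1+\ep-p')}z^{-p'}W_\ell(z),
\end{equation*}
where for the second equation we shift $n\to n+1$ in the first half of the sum and $n\to n-1$ in the second half. With \eqref{eq:ell} this shows that $X\in V$. It remains to identify $c_k$, $w_s$, and $\rho_m$.

By \eqref{eq:Cdef}, $c_k=\mathcal C^{(p,p')}_{2k+\ep,\ell}(q)$. The hypotheses give $|r-s|<p'$ and $0<r+s+1+\ep<p'$. So $z^{-s}$ can occur in \eqref{eq:Wdef} only as the term $z^{-r}$ with $n=0$, and $w_s=\delta_{r,s}$. Setting $z=q^{p-m}$ in \eqref{eq:Wdef}, and again shifting $n\to n-1$ in the second half, gives $W_\ell(q^{p-m})=q^{-r(p-m)}\Phi_m^r(q)$. Since $\binom{p-m}2=\binom p2+\binom{m+1}2-pm$, equation \eqref{eq:resj} gives
\begin{equation*}
-(q)_\infty^3\,\rho_m=(-1)^{p+m}q^{\binom p2-pr+\binom{m+1}2+m(r-p)}\Phi_m^r(q).
\end{equation*}
Proposition \ref{prop:master}, multiplied by $(q)_\infty^3$, is now the theorem.
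\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
The poles of $X$ are at most simple and lie in $q^{\Z}$. The two equations \eqref{eq:V} combine to $X(q^pz)=z^{\ep-j}X(q^p/z)$. Inversion changes the sign of $dz/z$, so taking residues at $z=q^m$ gives
\begin{equation}\label{eq:pair}
\rho_{-m}=-q^{m(\ep-j)}\rho_m.
\end{equation}
In the same way, the first equation of \eqref{eq:V} at $z=1$ gives $\rho_p=-\rho_p$. Hence $\rho_p=\rho_0=\rho_{-p}=0$, that is, $X$ is regular at $1$, $q^p$, and $q^{2p}$.

Let $G(z):=z^jK(z)X(z)$. By \eqref{eq:V}, the left-hand side of the proposition is
\begin{equation*}
[z^0]\big(G(z)-G(q^{2p}z)\big)=\frac1{2\pi i}\Big(\oint_{|z|=1}-\oint_{|z|=|q|^{2p}}\Big)G(z)\frac{dz}z=\sum_{0<|m|<p}\rho_m\,q^{j(p-m)}K(q^{p-m}).
\end{equation*}
Combine the terms $m$ and $-m$ using \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:master}]
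We apply Proposition \ref{prop:res} to
\begin{equation*}
K(z):=-\sum_{a=0}^{j-1}(-1)^aq^{\binom a2}y_az^{a+s}F_a(z).
\end{equation*}
Since $jp'=j^2+2pj$, Lemma \ref{lem:f} with $(b,c,x,y,q)\to(p',j,x_a,y_az^j,q^j)$ reads
\begin{equation*}
x_aF_a(q^{2p}z)-y_az^jF_a(z)=j(y_az^j;q^{j^2})-j(x_a;q^{jp'}).
\end{equation*}
By the definition of $x_a$, and then by this equation and \eqref{eq:split},
\begin{align*}
z^jK(z)-q^{p(j+\ep)}K(q^{2p}z)&=\sum_{a=0}^{j-1}(-1)^aq^{\binom a2}z^{a+s}\big(x_aF_a(q^{2p}z)-y_az^jF_a(z)\big)\\
&=z^sj(z;q)-\sum_{a=0}^{j-1}\theta_a^sz^{a+s}.
\end{align*}
So the left-hand side of Proposition \ref{prop:res} is $w_s-\sum_a\theta_a^sc_{a+s}$. On the right-hand side, the coefficient of $\rho_m$ is
\begin{equation*}
\sum_{a=0}^{j-1}(-1)^aq^{p(a+s)}\cdot(-y_a)q^{\binom a2+pj}\Big(q^{-m(a+s+j)}F_a(q^{p-m})-q^{m(a+s+\ep)}F_a(q^{p+m})\Big),
\end{equation*}
which is $-S_m(s)$ by the definitions of $y_a$ and $\Psi_{a,m}^s(q)$.
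\end{proof}

\section{Mock theta function identities for the double-sum coefficients}\label{sec:mock}

\subsection{The ten evaluations: Theorem \ref{thm:mock}}

To isolate a single $S_m(s)$ in Proposition \ref{prop:master}, we choose $X$ with only one non-zero residue among $\rho_1,\dots,\rho_{p-1}$. For $\alpha,\beta\in\{0,1\}$, define
\begin{equation}\label{eq:kappa}
\kappa_{\alpha\beta}(z):=\frac{q^\beta J_2^3\,j(-q^{\alpha+\beta}z;q^2)}{j(-q^\beta;q^2)\,j(q^\alpha z;q^2)}=\sum_{n\in\Z}\frac{q^{\alpha n+\beta}z^n}{1+q^{2n+\beta}}.
\end{equation}
The expansion holds for $|q|<|z|<1$ by \eqref{eq:kron}.

\begin{proposition}\label{prop:kappa}
The poles of $\kappa_{\alpha\beta}$ lie in $q^{\alpha+2\Z}$, the residue of $\kappa_{\alpha\beta}(z)\,dz/z$ at $z=q^{2-\alpha}$ is $1$, and
\begin{equation}\label{eq:kappafe}
\kappa_{\alpha\beta}(1/z)=-(-1)^\alpha z^\beta\kappa_{\alpha\beta}(z),\qquad \kappa_{\alpha\beta}(q^2z)=-q^{-\beta}\kappa_{\alpha\beta}(z).
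\end{equation}
Moreover,
\begin{equation}\label{eq:kappaprod}
\begin{aligned}
j(z;q)\kappa_{10}(z)&=\frac{J_1^2J_2}{2J_4}j(z;-q),&
j(z;q)\kappa_{01}(z)&=\frac{qJ_1^3J_4}{J_2^2}j(q^2z^2;q^4),\\
j(z;q)\kappa_{00}(z)&=\frac{J_1^2J_2}{2J_4}j(-z;-q),\qquad&
j(z;q)\kappa_{11}(z)&=\frac{qJ_1^3J_4}{J_2^2}z^{-1}j(z^2;q^4).
\end{aligned}
\end{equation}
\end{proposition}

\begin{table}[ht]
\caption{The test functions $X=\kappa_{\alpha\beta}\,g$. Sums are over $n\in\Z$.}\label{tab:tests}
\renewcommand{\arraystretch}{1.8}
$\begin{array}{r|c|l|l|l}
&\alpha\beta&g(z)&\rho=g(q^{2-\alpha})&c_0\\ \hline
1&10&j(-q^2z;q^4)&\Jb_{1,4}&\sum\frac{q^{2n^2+n}}{1+q^{2n}}\\
2&01&j(z;q^6)&J_2&\sum\frac{(-1)^nq^{3n^2+3n+1}}{1+q^{2n+1}}\\
3&10&j(q^3z;q^6)&J_2&\sum\frac{(-1)^nq^{3n^2+n}}{1+q^{2n}}\\
4&00&z^{-1}j(z^2;q^{12})&q^{-2}J_4&\sum\frac{(-1)^nq^{6n^2+6n}}{1+q^{4n+2}},\ \text{ and }\ c_1=\sum\frac{(-1)^nq^{6n^2+6n}}{1+q^{4n}}\\
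5&10&j(q^6z^2;q^{12})&J_4&\sum\frac{(-1)^nq^{6n^2+2n}}{1+q^{4n}},\ \text{ and }\ c_1=\sum\frac{(-1)^nq^{6n^2+2n+1}}{1+q^{4n+2}}\\ \hline
6&10&j(-z;q^4)&\Jb_{1,4}&\sum\frac{q^{2n^2+3n}}{1+q^{2n}}\\
7&00&j(z;q^6)&J_2&\sum\frac{(-1)^nq^{3n^2+3n}}{1+q^{2n}}\\
8&11&z\,j(q^3z;q^6)&qJ_2&\sum\frac{(-1)^nq^{3n^2+n+1}}{1+q^{2n+1}}\\
9&00&j(z;-q^3)&(-q;-q)_\infty&\sum\frac{(-1)^n(-q)^{n(3n+1)/2}}{1+q^{2n}}\\
10&10&j(-z;-q^3)&(-q;-q)_\infty&\sum\frac{(-1)^n(-q)^{n(3n+5)/2}}{1+q^{2n}}
\end{array}$
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:mock}]
Take $X=\kappa_{\alpha\beta}\,g$ from the corresponding row of Table \ref{tab:tests}. In every row, \eqref{eq:ell} gives
\begin{equation*}
g(1/z)=-(-1)^\alpha z^{-\beta-\ep}g(z),\qquad g(q^{2p}z)=(-1)^pq^{p(\beta+\ep-j)}z^{-j}g(z),
\end{equation*}
so $X\in V$ by \eqref{eq:kappafe} and \eqref{eq:kappaprod}. In every row we also have $p\le3$ and $p-m=2-\alpha$. Hence the only non-zero residue among $\rho_1,\dots,\rho_{p-1}$ is $\rho:=\rho_m=g(q^{2-\alpha})$. Put
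\begin{equation*}
M_n:=c_n/\rho,\qquad T(s):=w_s/\rho.
\end{equation*}
Then Proposition \ref{prop:master} is \eqref{eq:mock}, and Proposition \ref{prop:res} with $K(z)=z^n$ is \eqref{eq:rec}. It remains to read off the entries of Table \ref{tab:results}.

\smallskip
\emph{The theta terms.} By \eqref{eq:kappaprod}, $W=j(z;q)X$ is a monomial times a product of two theta functions, so $w_s$ is given by \eqref{eq:coef}. For instance, in row 1,
\begin{equation*}
T(s)=\frac{J_1^2J_2}{2J_4\Jb_{1,4}}[z^{-s}]\,j(z;-q)j(-q^2z;q^4)=\frac{J_1^3}{2J_2J_4}(-1)^s(-q)^{\binom{s+1}2}j((-q)^{s+3};-q^5).
\end{equation*}
The other rows are the same substitution. We take $q_1=q^6$ in rows 2 and 8 and $q_1=-q$ otherwise, and in row 4 the factor $z^{-1}$ replaces $s$ by $s-1$. This gives the last column of Table \ref{tab:results}.

\smallskip
\emph{The initial values.} Multiplying the series \eqref{eq:kappa} by the series for $g$ gives the last column of Table \ref{tab:tests}. Rows 1, 2, 3, and 9 are evaluated by \eqref{eq:lambert}, with $q\to-q$ for row 9. Because $\frac1{1+u}+\frac u{1+u}=1$, the two values of $M_0$ add up to $1$ in each of the pairs of rows $(1,6)$, $(2,8)$, $(3,7)$, $(9,10)$. Here we use
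\begin{equation*}
\sum_{n\in\Z}q^{2n^2+n}=\Jb_{1,4},\qquad \sum_{n\in\Z}(-1)^nQ^{n(3n+1)/2}=(Q;Q)_\infty\quad\text{for }Q=q^2,\,-q.
\end{equation*}
Finally, up to a power of $q$, the sums $c_0,c_1$ in row 4 are those of rows 2 and 7 with $q\to q^2$, and the sums in row 5 are those of rows 3 and 8 with $q\to q^2$. In rows 9 and 10, $c_{-1}=c_0$ by the first equation of \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
The poles are visible in \eqref{eq:kappa}, and \eqref{eq:kappafe} follows from \eqref{eq:ell}. By \eqref{eq:resj} the residue at $z=q^{-\alpha}$ is $-q^\beta$, so by \eqref{eq:kappafe} the residue at $z=q^{2-\alpha}$ is $1$. From \eqref{eq:prod1} we get
\begin{equation*}
j(z;q)\kappa_{\alpha\beta}(z)=\frac{q^\beta J_1J_2}{j(-q^\beta;q^2)}\,j(q^{1-\alpha}z;q^2)\,j(-q^{\alpha+\beta}z;q^2).
\end{equation*}
Now \eqref{eq:prod2} gives \eqref{eq:kappaprod}, where for $\alpha=\beta=1$ we first write $j(-q^2z;q^2)=z^{-1}j(-z;q^2)$.
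\end{proof}

\subsection{The functions $\psi_3(q)$ and $\chi_3(q)$: Corollary \ref{cor:psichi}}

\begin{proof}[Proof of Corollary \ref{cor:psichi}]
Here $\theta_0^0=\Jb_{10,16}$ and $\theta_1^0=-q^{-2}\Jb_{2,16}$, and \eqref{eq:rec} with $n=-1$ gives $M_1=q^3M_0+q^{3-m}-q^3$. By \eqref{eq:split}, $j(-q;q^4)=\Jb_{10,16}+q\Jb_{2,16}$. With $A_\pm:=\frac12\big(\phi_3(-q)\pm J_{1,2}^2/J_1\big)$, rows 9 and 10 therefore read
\begin{align*}
S_1(0)&=\Jb_{10,16}A_--\Jb_{2,16}(1-q+qA_+),\\
S_2(0)&=\Jb_{10,16}(1-A_+)-q\Jb_{2,16}(q^{-2}-A_-).
\end{align*}
By \eqref{eq:letter},
\begin{equation*}
A_-=-\psi_3(-q),\qquad A_+=\chi_3(q)-\frac{3(J_{3,6}^2-J_{1,2}^2)}{4J_1}.
\end{equation*}
Formula \eqref{eq:kron} gives $J_{1,2}^2=2\sum_{n\in\Z}(-q)^n/(1+q^{2n})$. The terms with $3\mid n$ make up $J_{3,6}^2$, and $n\to-n$ exchanges the other two residue classes. So by \eqref{eq:kron} again,
\begin{equation*}
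J_{3,6}^2-J_{1,2}^2=4q\sum_{n\in\Z}\frac{(-q^3)^n}{1+q^{6n+2}}=\frac{4qJ_6^3J_{1,6}}{\Jb_{3,6}\Jb_{2,6}}=4qJ_1P.
\end{equation*}
Hence $A_+=\chi_3(q)-3qP$, as required.
\end{proof}

\subsection{The even-spin identities written out}\label{sec:dictionary}

We finish by translating rows 1--5 into the notation of \cite{KM26}. For $\ep=0$, iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:solved}
M_{jt}=q^{pjt^2}M_0+q^{(p-m)jt}\sum_{k=0}^{t-1}q^{2pj\left(tk-\binom{k+1}2\right)}\big(q^{mjk}-q^{mj(2t-k-1)}\big),
\end{equation}
where $\sum_{k=0}^{t-1}$ means $-\sum_{k=t}^{-1}$ if $t<0$. For $j=1$, equation \eqref{eq:ell} gives
\begin{gather*}
\theta_0^s=(-1)^sq^{\binom{s+1}2-ps^2}j(q^{s+p+1};q^{2p+1}),\\
(-1)^sq^{3s^2+3s}j(q^{12s+20};q^{28})=q^{5s^2-3s}j(q^{16s+8};q^{28}).
\end{gather*}
With these substitutions, rows 1, 2, 3 become \cite[Theorems 2.4, 2.7, 2.8]{KM26}. In the first of them, the sum in \eqref{eq:solved} is written as $\sum_{k=0}^{2s-1}(-1)^kq^{2sk-\binom{k+1}2}$.

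For $j=2$ we have $f_{8,8,2}(x,y;q^2)=f_{4,4,1}(x,y;q^4)$ and
\begin{equation*}
\theta_0^s=q^{6s+7}j(-q^{6s+23};q^{16}),\qquad \theta_1^s=-q^{6s+15}j(-q^{6s+31};q^{16}).
\end{equation*}
The sequence $M_n$ of row 4 and the sequence $M_n'$ of row 5 satisfy
\begin{equation}\label{eq:interlace}
M_{n+1}=q^{2n+2}(1-q^nM'_n),\qquad M'_{n+1}=q^{n+1}(1-q^{2n}M_n).
\end{equation}
Indeed, the solution of \eqref{eq:interlace} starting from $M_0,M_0'$ has the listed values at $n=1$, and two steps of \eqref{eq:interlace} give \eqref{eq:rec}. In \eqref{eq:mock} take $s=2t$ or $s=2t+1$, lower every index to $2t$ with \eqref{eq:interlace}, and insert \eqref{eq:solved}. Row 4 becomes \cite[Theorems 2.11 and 2.12]{KM26}, and row 5 becomes \cite[Theorems 2.13 and 2.14]{KM26}.

\begin{thebibliography}{99}

\bibitem{And88} G. E. Andrews, {\em Ramanujan's fifth order mock theta functions as constant terms}, Ramanujan Revisited, Academic Press, Boston, 1988, 47--56.

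\bibitem{BoMo2026} N. Borozenets, E. T. Mortenson, {\em On string functions of the generalized parafermionic theories, mock theta functions, and false theta functions}, Adv. Math. {\bf 484} (2026), 110684.

\bibitem{BoMo2025} N. Borozenets, E. T. Mortenson, {\em On string functions of the generalized parafermionic theories, mock theta functions, and false theta functions, II}, arXiv:2502.03074.

\bibitem{CW} D. Chen, L. Wang, {\em Representations of mock theta functions}, arXiv:1811.07686.

\bibitem{DMZ} A. Dabholkar, S. Murthy, D. Zagier, {\em Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem{FG} J. Frye, F. Garvan, {\em Automatic proof of theta-function identities}, Elliptic integrals, elliptic functions and modular forms in quantum field theory, Springer, Cham, 2019, 195--258.

\bibitem{GR} G. Gasper, M. Rahman, {\em Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

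\bibitem{H1} D. R. Hickerson, {\em A proof of the mock theta conjectures}, Invent. Math. {\bf 94} (1988), 639--660.

\bibitem{HM} D. R. Hickerson, E. T. Mortenson, {\em Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) {\bf 109} (2014), 382--422.

\bibitem{KP84} V. Kac, D. Peterson, {\em Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. {\bf 53} (1984), 125--264.

\bibitem{KW88} V. Kac, M. Wakimoto, {\em Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. USA {\bf 85} (1988), 4956--4960.

\bibitem{KW90} V. Kac, M. Wakimoto, {\em Branching functions for winding subalgebras and tensor products}, Acta Appl. Math. {\bf 21} (1990), 3--39.

\bibitem{KM26} S. Konenkov, E. T. Mortenson, {\em New polar-finite forms of generalized Euler identities for $A_1^{(1)}$-string functions and mock theta conjecture-like identities}, arXiv:2602.02242.

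\bibitem{KM26b} S. Konenkov, E. T. Mortenson, {\em On odd-spin $A_1^{(1)}$-string functions, cross-spin identities, and mock theta conjecture-like identities}, arXiv:2603.08437.

\bibitem{Mc} R. J. McIntosh, {\em Second order mock theta functions}, Canad. Math. Bull. {\bf 50} (2007), 284--290.

\bibitem{SW} A. Schilling, S. O. Warnaar, {\em Conjugate Bailey pairs. From configuration sums and fractional-level string functions to Bailey's lemma}, Contemp. Math. {\bf 297} (2002), 227--255; arXiv:math/9906092.

\bibitem{W} G. N. Watson, {\em The final problem: an account of the mock theta functions}, J. London Math. Soc. {\bf 11} (1936), 55--80.

\bibitem{Zw} S. P. Zwegers, {\em Mock theta functions}, Ph.D. Thesis, Universiteit Utrecht, 2002; arXiv:0807.4834.

\end{thebibliography}
\end{document}
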